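\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{{\bf Density of $3$-critical signed graphs\\ with few short cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beaudou, Haxell, Nurse, Sen and Wang proved that a simple signed graph on $n$ vertices that is critical for circular $3$-coloring has at least $\frac{3n-1}{2}$ edges, and that the coefficient $\frac32$ is best possible. We increase this coefficient when short cycles are rare. There are $\varepsilon>0$ and $g$ such that every $3$-critical signed graph has at least $(\frac32+\varepsilon)(n-s)$ edges, where $s$ is the least number of vertices meeting all cycles of length less than $g$. No girth condition raises the coefficient above $\frac53$. The lower bound extends to circular $r$-coloring for every rational $r>2$, with $\frac r2$ in place of $\frac32$. With no assumption on cycles, we also prove the bound $\frac{3n}{2}+\frac{\Delta-6}{4}$, which is attained for every even maximum degree $\Delta\ge4$.
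\end{abstract}

\section{Introduction}

A graph is \emph{critical} for a coloring problem if it has no coloring while all its proper subgraphs have one. Kostochka and Yancey~\cite{KY} determined the least asymptotic edge density of graphs that are critical for ordinary coloring. The extremal graphs contain many small cliques, and one expects a larger density when these are excluded. Postle~\cite{P}, for instance, proved this for graphs that are critical for $4$-coloring. We prove a result of this kind for signed graphs.

A \emph{signed graph} $\hat G$ is a graph $G$ in which every edge is declared positive or negative. Let $p$ and $q$ be positive integers with $p$ even and $p>2q$. Following Naserasr, Wang and Zhu~\cite{NWZ}, a \emph{circular $\frac pq$-coloring} of $\hat G$ is a map $V(G)\to\mathbb Z_p$ under which
\begin{itemize}
\item the ends of a positive edge are at cyclic distance at least $q$, and
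\item the ends of a negative edge are at cyclic distance at most $\frac p2-q$.
\end{itemize}
Its existence depends only on the ratio $\frac pq$. We call $\hat G$ \emph{$\frac pq$-critical} if it is critical for this problem. Thus $3$-critical signed graphs correspond to $(p,q)=(6,2)$. Write $v(G)$ and $e(G)$ for the numbers of vertices and edges. Our starting point is a theorem of Beaudou, Haxell, Nurse, Sen and Wang.

\begin{theorem}{\rm\cite{BHNSW}}\label{thm:old}
Every simple $3$-critical signed graph $\hat G$ has $e(G)\ge\frac{3v(G)-1}{2}$.
\end{theorem}

They also constructed arbitrarily large $3$-critical rings of triangles with $e(G)=\frac32v(G)$. Our main result shows that density close to $\frac32$ requires many short cycles.

\begin{theorem}\label{thm:main}
There are $\varepsilon>0$ and an integer $g$ with the following property. If $\hat G$ is a $3$-critical signed graph and $S\subseteq V(G)$ meets every cycle of length less than $g$, then
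$$e(G)\ge\Big(\frac32+\varepsilon\Big)\big(v(G)-|S|\big).$$
In particular, $e(G)\ge(\frac32+\varepsilon)v(G)$ if $G$ has girth at least $g$.
\end{theorem}

The proof gives a very small $\varepsilon$ and a large $g$, and we do not determine the best coefficient. We show in Section~\ref{sec:tight} that it is at most $\frac53$, however large the girth is.

\begin{corollary}\label{cor:main}
There are $\varepsilon'>0$ and an integer $g$ such that the following hold.
\begin{enumerate}[(i)]
\item Every signed graph of girth at least $g$ and maximum average degree at most $3+\varepsilon'$ is circular $3$-colorable.
\item Every $3$-critical signed graph $\hat G$ of average degree at most $3+\varepsilon'$ has at least $\varepsilon'v(G)$ vertex-disjoint cycles of length less than $g$.
\end{enumerate}
\end{corollary}

Our second result strengthens Theorem~\ref{thm:old} for all signed graphs.

\begin{theorem}\label{thm:degree}
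If $\hat G$ is $3$-critical and $I$ is a nonempty independent set of $G$, then
$$e(G)\ge\frac{3v(G)}{2}+\frac14\sum_{v\in I}\big(d(v)-6\big).$$
\end{theorem}

A simple $3$-critical signed graph has a vertex of degree at least $3$. Taking $I$ to consist of this vertex and rounding up gives Theorem~\ref{thm:old}. A vertex of degree at least $5$ gives a strictly better bound.

\paragraph{Homomorphisms.}
Circular $\frac{2k}{k-1}$-colorings are equivalent to homomorphisms to the signed graph $C_k^*$ studied in~\cite{BHNSW}. When all edges are positive, circular $\frac{2k+1}{k}$-colorings are equivalent to homomorphisms to the odd cycle $C_{2k+1}$. Our argument covers all these targets, so we prove Theorem~\ref{thm:main} in the following form.

\begin{theorem}\label{thm:general}
For every rational $\frac pq>2$ there are $\varepsilon>0$ and an integer $g$ with the following property. If $\hat G$ is $\frac pq$-critical and $S\subseteq V(G)$ meets every cycle of length less than $g$, then $e(G)\ge(\frac{p}{2q}+\varepsilon)(v(G)-|S|)$.
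\end{theorem}

The next subsection derives Corollary~\ref{cor:main} and discusses earlier work. Section~\ref{sec:prelim} collects our tools and proves Theorem~\ref{thm:degree}. Section~\ref{sec:main} proves Theorem~\ref{thm:general}. Section~\ref{sec:tight} contains the constructions and two open problems.

\subsection{Further context}

\noindent{\em Proof of Corollary~\ref{cor:main}.}
Take $\varepsilon\le\frac12$ and $g$ from Theorem~\ref{thm:main}, and let $\varepsilon'=\frac{\varepsilon}{4g}$. A counterexample to (i) would contain a $3$-critical subgraph, whose average degree is at least $3+2\varepsilon$. For (ii), let $S$ be the vertex set of a maximal family of disjoint cycles of length less than $g$. Then $(\frac32+\varepsilon)(v(G)-|S|)\le(\frac32+\frac\varepsilon2)v(G)$, so $|S|\ge\frac\varepsilon4v(G)$. The family has at least $|S|/g$ members. \hfill$\Box$

\smallskip
Li and Wang~\cite{LW} answered a question from~\cite{BHNSW} by showing that there are only seven simple $3$-critical signed graphs of maximum degree $3$. Zhou~\cite{Z} proved the Brooks-type theorem for larger odd degrees. Corollary~\ref{cor:main}(i) needs large girth, but it allows arbitrary degrees and average degree above $3$.

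For odd cycles, Dvo\v r\'ak and Postle~\cite{DP} proved that $C_5$-critical graphs other than $C_3$ satisfy $e(G)\ge\frac{5v(G)-2}{4}$. Postle and Smith-Roberge~\cite{PS} obtained the coefficient $\frac{17}{15}$ for $C_7$. At large girth, Theorem~\ref{thm:general} gives $\frac54+\varepsilon$ and $\frac76+\varepsilon$.

Our proofs minimize a weighted quadratic energy over a lattice coset. This idea comes from the work of Jafari~\cite{J} on circular flows, which builds on a method of Alon, Buci\'c and Davies. We follow its electrical presentation by Naserasr~\cite{N}, who applied it to signed planar graphs. Transposed from flows to colorings, it leads to the coefficient $\frac p{2q}$, as in the proof of Theorem~\ref{thm:degree}. The purpose of Section~\ref{sec:main} is to get past this coefficient.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite. Loops and pairs of parallel edges count as cycles. For disjoint vertex sets $X$ and $Y$, let $e(X)$ be the number of edges inside $X$ and $e(X,Y)$ the number between $X$ and $Y$. An edge with ends $u,v$ gives two \emph{arcs} $e=uv$ and $\bar e=vu$, and a quantity attached to an edge is also attached to its arcs. For a function $f$ on the vertices, let $\nabla f(uv)=f(v)-f(u)$. A function $z$ on the arcs is \emph{antisymmetric} if $z(\bar e)=-z(e)$. Its sum along a directed path or cycle $W$ is $z(W)$.

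Put $m=\frac p2-q\ge1$. Let $z_0(e)=\frac p2$ if $e$ is positive and $z_0(e)=0$ if $e$ is negative. Then $\varphi$ is a circular $\frac pq$-coloring exactly when each $\nabla\varphi(e)+z_0(e)$ is congruent modulo $p$ to an integer in $[-m,m]$.

We need three known results. The first is the standard fact about shortest paths.

\begin{lemma}\label{lem:paths}
If a digraph with arc lengths $\ell$ has no directed cycle of negative length, then there is a function $\phi$ on its vertices with $\nabla\phi\le\ell$. If $\ell$ is integral, then $\phi$ can be chosen integral.
\end{lemma}

\begin{theorem}{\rm(Haxell~\cite{H})}\label{thm:haxell}
If the vertices of a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into classes of size at least $2\Delta$, then some independent set contains exactly one vertex of each class.
\end{theorem}

\begin{lemma}\label{lem:trees}
Let $H$ be a connected loopless graph with edge weights $x_e\ge0$, such that the edges inside each nonempty vertex set $X$ have total weight at most $|X|-1$. For every $\xi>0$ there are conductances $\gamma_e>0$ with $\gamma_er_e\ge x_e-\xi$ for all $e$, where $r_e$ is the effective resistance between the ends of $e$.
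\end{lemma}

Indeed, by Edmonds' description of the forest polytope~\cite{E}, some random spanning tree contains each $e$ with probability at least $x_e$. Its edge probabilities can be approximated arbitrarily well by a distribution in which a tree $T$ has probability proportional to $\prod_{e\in T}\gamma_e$ (see~\cite{AGMOS} or~\cite[Section~3]{N}). By Kirchhoff's formula, $e$ then has probability $\gamma_er_e$.

\subsection{Degrees in $3$-critical signed graphs}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Here $p=6$ and $m=1$. Suppose that the inequality fails. Give weight $x_e=\frac12+\zeta$ to the edges meeting $I$ and weight $\frac23$ to the others. For small $\zeta>0$, the total weight is at most $v(G)-|I|$.

Consider partitions $\mathcal P$ of $V(G)$ into at least two parts, one containing $I$, in which the edges between parts weigh at most $|\mathcal P|-1$. The partition into $I$ and singletons is one of them. Choose $\mathcal P$ with the fewest parts, and obtain $H$ by identifying each part to a vertex and deleting loops. Since $G$ is critical, $H$ is connected. It satisfies the hypothesis of Lemma~\ref{lem:trees}, since the parts in a violating set could be merged. Take conductances from that lemma with $\xi e(G)<2\zeta$.

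Color each part separately, and let $\varphi$ be the union of these colorings. Let $z$ range over the antisymmetric integer functions on the arcs of $H$ with $z\equiv\nabla\varphi+z_0\pmod 6$, and let $f$ range over the real functions on $V(H)$. Choose them so that $h=\nabla f+z$ minimizes $\sum_e\gamma_eh(e)^2$.

Fix an arc $e$, and let $\psi$ be the potential of a unit current from its head to its tail. Both $\nabla\psi(e)$ and the energy of $\psi$ equal $r_e$. Lower $z(e)$ by $6$ and add $6\gamma_e\psi$ to $f$. As the sum is stationary in $f$, it changes by
$$-12\gamma_eh(e)+36\gamma_e(1-\gamma_er_e).$$
Hence $h(e)\le3(1-x_e+\xi)$.

A cycle $W$ of $H$ has at most two edges meeting $I$. In either direction it therefore satisfies
$$z(W)=h(W)\le|W|+1-6\zeta+3\xi|W|<|W|+1,$$
and so $z(W)\le|W|$. Lemma~\ref{lem:paths}, with lengths $1-z$, gives an integral $\phi$ with $|\nabla\phi+z|\le1$. Adding $\phi(X)$ to the colors in each part $X$ colors $\hat G$, a contradiction.
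\end{proof}

\section{Density of critical signed graphs}\label{sec:main}

We now prove Theorem~\ref{thm:general}. We color a dense part of the graph by criticality. On the rest we find real colors that violate each constraint by at most a tiny amount. The errors can add up only along certain disjoint paths, and we break these paths at carefully chosen arcs before rounding.

The following constants depend only on $p$ and $q$. Put
$$\lambda=\frac1{4p},\qquad K=\frac{16(p+1)}{\lambda^2},\qquad \kappa=\frac1{Kp^3},\qquad c=\kappa^{10},\qquad \beta=\frac c8.$$
Choose an integer $R\ge2$ with $p(2q/p)^R\le\beta/2$, and put $L=\lceil\kappa^{-2R-4}\rceil$ and $\xi=\frac{\beta}{8R}$. Next choose $0<\delta\le\tau$ so small that
\begin{equation}\label{eq:small}
3\tau+4\sqrt{p\tau\kappa^{-R}}\le\xi,\qquad 8p\tau<\lambda\kappa^{3R+3},\qquad 3L\delta\le\beta .
\end{equation}
Since $\frac p2(1-\frac{2q}p)=m$, there are $\omega\in[\frac qp,\frac{2q}p)$ and an integer $D\ge R$ with
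\begin{equation}\label{eq:omega}
\frac p2(1-\omega+\theta)\le m+\delta,\qquad\text{where }\theta=\frac{\omega^D}{1-\omega}.
\end{equation}
We prove the theorem with $\varepsilon=\frac1\omega-\frac p{2q}$ and $g=2D+3$.

Suppose that $\hat G$ and $S$ form a counterexample, and write $V=V(G)$. Define the \emph{potential} of a set $X\subseteq V$ by
$$\rho(X)=|X|-\omega e(X)-\lambda e(X,V\setminus X).$$
Let $A$ be a largest set of minimum potential among the sets containing $S$, and let $B=V\setminus A$. We have $\rho(V)>|S|\ge\rho(S)$, so $B\neq\emptyset$. By criticality, $\hat G[A]$ has a circular $\frac pq$-coloring $\varphi$. We will extend $\varphi$ to $\hat G$.

The graph $G[B]$ has girth at least $g$. For each nonempty $X\subseteq B$, the inequality $\rho(A\cup X)>\rho(A)$ reads
\begin{equation}\label{eq:sparse}
|X|-\omega e(X)-(\omega-\lambda)e(X,A)-\lambda e(X,B\setminus X)>0.
\end{equation}

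\subsection*{Weights and shares}

Given weights $\mu_v>0$ for $v\in B$, call an edge $uv$ \emph{outer}, with \emph{upper end} $u$ and \emph{lower end} $v$, if either $u\in A$ and $v\in B$, or $u,v\in B$ and $\mu_u>K\mu_v$. The other edges of $G[B]$ are \emph{inner}.

\begin{lemma}\label{lem:shares}
There are weights $\mu_v>0$, and \emph{shares} $s(v,e)>0$ for all $v\in B$ and edges $e$ at $v$, such that:
\begin{enumerate}[(i)]
\item the shares at each vertex sum to at most $1$;
\item an outer edge has share $\omega-\lambda$ at its lower end, and share $\lambda$ at its upper end if that end lies in $B$;
\item the two shares of an inner edge $e=uv$ are at least $p\kappa$, sum to $\omega$, and satisfy $\mu_us(u,e)(1-s(u,e))=\mu_vs(v,e)(1-s(v,e))$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $(0,\omega)$, the function $a\mapsto\frac{\omega-a}{1-a}\cdot\frac{1-\omega+a}{a}$ decreases from $\infty$ to $0$. So the equation
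$$\exp(x)\,a(1-a)=(\omega-a)(1-\omega+a)$$
defines a continuous decreasing function $a(x)$ with $a(x)+a(-x)=\omega$. Put $M=\log K$. As $a(M)\le\frac\omega2$, the equation gives
$$p\kappa\le\frac{\omega(1-\omega)}{2K}\le a(M)\le\frac1{2K}\le\lambda .$$
Let $b(x)=a(x)$ for $|x|\le M$, let $b(x)=\lambda$ for $x>M$, and let $b(x)=\omega-\lambda$ for $x<-M$. Both jumps of $b$ are upward, so its right limit at any $x$ is at least $b(x)$.

Let $\Psi(x)=\int_0^x(\frac\omega2-b(t))\,dt$. For $y\in[0,\infty)^B$ define
$$\Phi(y)=\sum_{uv\in E(G[B])}\Psi(y_v-y_u)+\sum_{v\in B}y_v\Big(1-\frac\omega2d_B(v)-(\omega-\lambda)d_A(v)\Big),$$
where $d_A(v)$ and $d_B(v)$ count the edges from $v$ to $A$ and to $B$. The function $\Psi$ is even, and $\Psi(x)-(\frac\omega2-\lambda)|x|$ is bounded. Up to a bounded term, $\Phi(y)$ is therefore the integral over $t\ge0$ of the left side of~\eqref{eq:sparse} at $X=\{v:y_v>t\}$. Thus $\Phi(y)\to\infty$ as $\max_v y_v\to\infty$, and $\Phi$ has a minimizer $y$.

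The right derivative of $\Phi$ in $y_v$ is nonnegative there, which gives
$$\sum_{uv\in E(G[B])}b(y_v-y_u)+(\omega-\lambda)d_A(v)\le1\qquad\text{for each }v\in B.$$
Set $\mu_v=\exp(y_v)$. Set $s(v,uv)=b(y_v-y_u)$ if $u\in B$, and $s(v,uv)=\omega-\lambda$ if $u\in A$.
\end{proof}

Let $H$ be the graph on $B$ formed by the inner edges. Its degrees are at most $1/\kappa$. From now on, arcs and distances are those of $H$, and the distance to an arc is the distance to its nearer end. For an arc $e=uv$ and a vertex $v$, define
$$\gamma_e=\frac{\mu_vs(v,e)(1-s(v,e))}{1-\omega},\qquad t(uv)=\frac{s(v,e)}{1-s(u,e)},$$
$$\nu_v=\mu_v\Big(1-\sum_{e\ni v,\ e\text{ inner}}s(v,e)\Big).$$
By Lemma~\ref{lem:shares}, $\gamma_e$ does not depend on the direction of $e$, and
$$\nu_v\ge0,\qquad \kappa\le t(uv)\le\omega\le1-\kappa,\qquad p\kappa\le\gamma_e/\mu_v\le p .$$
In particular, the values of $\gamma$ on adjacent edges differ by a factor of at most $1/\kappa$. For $\psi:B\to\mathbb R$, let
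$$Q(\psi)=\sum_{e\in E(H)}\gamma_e\nabla\psi(e)^2+\sum_{v\in B}\nu_v\psi(v)^2 .$$

For $x\in B$, let $\psi_x(y)$ be the product of $t$ along the shortest path from $x$ to $y$ if $y$ is within distance $D$ of $x$, and let $\psi_x(y)=0$ otherwise. For an inner edge $e$ at $x$, define $\psi_{x,e}$ in the same way in $H-e$. The supports of these functions induce trees, by the girth condition.

\begin{lemma}\label{lem:test}
We have $Q(\psi_x)\le(1+\theta)\mu_x$. The terms of $Q(\psi_{x,e})$ other than that of $e$ sum to at most $(1+\theta)\mu_x(1-s(x,e))$.
\end{lemma}

\begin{proof}
Let $\psi$ be the function considered. Let $J_x$ be $\mu_x$ in the first case and $\mu_x(1-s(x,e))$ in the second, where we work in $H-e$. For any other vertex $v$ of the support, reached from its parent $u$ by the edge $e'$, put $J_v=\mu_v(1-s(v,e'))$. In all cases $J_v=\nu_v+\sum\mu_vs(v,e'')$, summed over the edges $e''$ leading from $v$ away from $x$. With $t=t(uv)$, Lemma~\ref{lem:shares}(iii) gives
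$$\mu_us(u,e')=tJ_v=\gamma_{e'}(1-t)^2+t^2J_v .$$

Let $Y$ be the set of vertices at distance exactly $D$ from $x$. Applying the first equality level by level gives $\sum_{y\in Y}\psi(y)J_y\le J_x$. Applying the second shows that $J_x$ is at least the sum of the terms of $Q(\psi)$ belonging to vertices at distance less than $D$ and to edges at such vertices. Since $\gamma_{e''}\le\mu_ys(y,e'')/(1-\omega)$, the remaining terms sum to at most
$$\frac1{1-\omega}\sum_{y\in Y}\psi(y)^2J_y\le\frac{\omega^D}{1-\omega}J_x=\theta J_x,$$
as required.
\end{proof}

\subsection*{An approximate coloring}

A \emph{state} consists of
\begin{itemize}
\item a function $f:B\to\mathbb R$;
\item an antisymmetric integer function $z\equiv z_0\pmod p$ on the arcs of $H$;
\item for each outer edge $e$, integers $i_e$ and $j_e$ with $j_e\equiv i_e+z_0(e)\pmod p$, where $i_e\equiv\varphi(u)\pmod p$ if the upper end $u$ lies in $A$.
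\end{itemize}
The integer $i_e$ is the intended color of the upper end. With $h=\nabla f+z$, the \emph{energy} of the state is the sum of the following terms:
\begin{itemize}
\item $\gamma_eh(e)^2$ for each inner edge $e$;
\item $(\omega-2\lambda)\mu_v(f(v)-j_e)^2$ for each outer edge $e$, with lower end $v$;
\item $\frac\lambda2\mu_u(f(u)-i_e)^2$ for each outer edge $e$ whose upper end $u$ is in $B$.
\end{itemize}
Let $U$ be the set of vertices of $B$ that lie on outer edges. As a polynomial in $f$, the energy has a quadratic part $Q_0$. By Lemma~\ref{lem:shares}(i) and (ii),
\begin{equation}\label{eq:Q0}
Q_0(\psi)\le Q(\psi)-\frac\lambda2\sum_{x\in U}\mu_x\psi(x)^2 .
\end{equation}
A state is \emph{stationary} if its $f$ minimizes the energy when all its integers are kept fixed.

To \emph{flip} an arc $e=uv$ is to lower $z(e)$ by $p$, raise $z(\bar e)$ by $p$, and add to $f$ the function
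$$\chi_e=p\,s(v,e)\psi_{v,e}-p\,s(u,e)\psi_{u,e}.$$

\begin{lemma}\label{lem:flip}
Flipping $e$ in a stationary state raises the energy by at most
$$2p\gamma_e\big(m+\delta-h(e)\big)-\frac\lambda2\sum_{x\in U}\mu_x\chi_e(x)^2 .$$
\end{lemma}

\begin{proof}
By stationarity, the linear part of the change is $-2p\gamma_eh(e)$. The value $h(e)$ changes by $-p(1-\omega)$. The supports of $\psi_{u,e}$ and $\psi_{v,e}$ are disjoint and are joined only by $e$. By Lemma~\ref{lem:test} and~\eqref{eq:Q0}, the quadratic part of the change is at most
$$p^2\gamma_e(1-\omega)^2+(1+\theta)p^2\gamma_e(1-\omega)\big(s(u,e)+s(v,e)\big)-\frac\lambda2\sum_{x\in U}\mu_x\chi_e(x)^2.$$
The first two terms sum to at most $p^2\gamma_e(1-\omega+\theta)$. Now use~\eqref{eq:omega}.
\end{proof}

After minimizing over the integers, the energy is a continuous function of $f$ with period $p$ in every coordinate. So there is a state of minimum energy, and we fix one. Define the \emph{slack} of an arc by $\ell(e)=m-h(e)$. Call $e$ a \emph{candidate} if $\ell(e)\le\tau$.

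\begin{lemma}\label{lem:slack}
Every arc has slack at least $-\delta$. Every candidate is at distance more than $R$ from $U$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:flip}. If $x\in U$ is within distance $R$ of a candidate $e$, then $|\chi_e(x)|\ge\kappa^{R+1}$ and $\mu_x\ge\kappa^{R+1}\gamma_e$. Lemma~\ref{lem:flip} then gives $4p\tau\ge\frac\lambda2\kappa^{3R+3}$, contrary to~\eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $e$ be an outer edge with upper end $u$ and lower end $v$. Then $|f(v)-j_e|\le m+\frac13$. If $u\in B$, then also $|f(u)-i_e|\le\frac12-\frac\lambda{16}$.
\end{lemma}

\begin{proof}
Consider a term $w\mu_x(f(x)-j)^2$ of the energy. Replace $j$ by $j+k$ in this term, and add $kw\psi_x$ to $f$. By stationarity and Lemma~\ref{lem:test}, the energy changes by at most
\begin{equation}\label{eq:shift}
w\mu_x\big(-2k(f(x)-j)+k^2(1-w+w\theta)\big).
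\end{equation}
For the term of $j_e$ we may take $k=\pm p$, and obtain
$$|f(v)-j_e|\le\frac p2(1-\omega+2\lambda+\theta)\le m+\delta+\frac14\le m+\frac13 .$$

For the term of $i_e$ we have $w=\frac\lambda2$, and we take $k=\pm1$. To get a state, we must then also add $k$ to $j_e$. Since $f(v)$ has moved by at most $w$, this costs at most
$$(2m+3)\mu_v\le\frac{(p+1)\mu_u}{K}=\frac{w^2\mu_u}4 .$$
Adding this to~\eqref{eq:shift} and using $\theta\le\frac12$, we get $2|f(u)-i_e|\le1-\frac w4$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $e$ and $e'$ be arcs of different edges.
\begin{enumerate}[(i)]
\item If $e$ is a candidate and $e'$ is at distance less than $R$ from $e$, then $\ell(e')\ge\nabla\chi_e(e')-\xi$.
\item If $e$ and $e'$ have the same head or the same tail, then at least one of them has slack greater than $\kappa^7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=2p(\ell(e)+\delta)\gamma_e/\gamma_{e'}$. Flipping $e$ adds $\nabla\chi_e(e')$ to $h(e')$ and gives a state whose energy is within $x\gamma_{e'}$ of the minimum. Make this state stationary by adding a function $\psi$ to $f$. The energy drops by $Q_0(\psi)\ge\gamma_{e'}\nabla\psi(e')^2$, so $|\nabla\psi(e')|\le\sqrt x$. Flipping $e'$ in the new state cannot take the energy below the minimum. By Lemma~\ref{lem:flip}, the new value of $h(e')$ is thus at most $m+\delta+\frac x{2p}$. If $x\le1$, it follows that
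$$\ell(e')\ge\nabla\chi_e(e')-\delta-2\sqrt x .$$

In (i) we have $x\le4p\tau\kappa^{-R}$, and~\eqref{eq:small} gives the claim. In (ii) we have $\nabla\chi_e(e')\ge\kappa^2$. If $\ell(e)\le\kappa^7$, then $x\le4p\kappa^6$, and so $\ell(e')\ge\kappa^2-\kappa^7-4\sqrt p\,\kappa^3>\kappa^7$.
\end{proof}

\subsection*{Rounding part}

Call an arc \emph{tight} if its slack is at most $c$. Candidates are tight. By Lemma~\ref{lem:pair}(ii), the tight arcs form vertex-disjoint directed paths and cycles, which we call \emph{strands}. List the candidates of each strand in order, and divide the list into \emph{blocks} of $L$ consecutive candidates, leaving fewer than $L$ over.

Two distinct candidates \emph{conflict} if they are within distance $2R$ of each other, or if some strand is a path with its first vertex within distance $R$ of one of them and its last vertex within distance $R$ of the other. At most $\kappa^{-j-1}$ vertices and $2\kappa^{-j-2}$ arcs lie within distance $j$ of a given arc. Since strands are disjoint, each candidate conflicts with at most $4\kappa^{-2R-3}\le L/2$ others. By Theorem~\ref{thm:haxell}, there is a conflict-free set $F$ consisting of one candidate from each block.

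Obtain $z'$ from $z$ by lowering $z(e)$ and raising $z(\bar e)$ by $p$ for each $e\in F$. Put $\ell'=m-\nabla f-z'$. Thus $\ell'=\ell+p$ on $F$, $\ell'=\ell-p$ on the reverses of the arcs of $F$, and $\ell'=\ell$ elsewhere.

\begin{lemma}\label{lem:walk}
Let $W$ be a cycle of $H$, or a path of $H$ with both ends in $U$, traversed in either direction. Then $\ell'(W)\ge-c$.
\end{lemma}

\begin{proof}
Whenever $W$ uses $\bar e$ with $e\in F$, we form a \emph{window} consisting of $\bar e$, the $R$ arcs before it and the $R$ arcs after it. These arcs exist by the girth condition and Lemma~\ref{lem:slack}. As $F$ is conflict-free, the windows are disjoint, and $\ell'=\ell$ on each window except at its middle arc. The remaining maximal segments of $W$ are \emph{gaps}. A cycle without windows is opened at any vertex and regarded as one gap. Call a window or gap \emph{rich} if its $\ell'$-length is at least $\frac c2-\beta$.

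\medskip\noindent
{\bf Claim 1.} {\em Every gap has $\ell'$-length at least $-\beta$. It is rich if it has an arc that is not tight.}

Suppose that $k$ arcs of the gap are in $F$ or are not tight. Each has $\ell'>c$. The other arcs form at most $k+1$ segments of strands. Such a segment contains no whole block, so it has fewer than $3L$ candidates. Its length is therefore at least $-3L\delta\ge-\beta$. The gap has length at least $kc-(k+1)\beta$, which proves the claim.

\medskip
In the window of $\bar e$, define the \emph{surplus} of an arc $e'\ne\bar e$ as $\ell(e')-\nabla\chi_e(e')$. It is at least $-\xi$ by Lemma~\ref{lem:pair}(i).

\medskip\noindent
{\bf Claim 2.} {\em Every window has $\ell'$-length at least $-\beta$. It is rich if it has an arc of surplus at least $\frac c2$.}

The values of $\nabla\chi_e$ on the $2R$ arcs other than $\bar e$ telescope. Their sum is $p\omega$ minus the values of $|\chi_e|$ at the two ends of the window, and so it is at least $p\omega-p\omega^{R+1}\ge p\omega-\frac\beta2$. We also have $\ell'(\bar e)=2m-\ell(e)-p\ge2m-\tau-p$, and $p\omega\ge p-2m-2\delta$ by~\eqref{eq:omega}. Hence the length of the window is at least its total surplus minus $\tau+2\delta+\frac\beta2$. The claim follows because $\tau+2\delta+2R\xi\le\frac\beta2$.

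\medskip\noindent
{\bf Claim 3.} {\em Suppose that the window of $\bar e$ is not rich. Then its first arc lies in a strand that ends within distance $R$ of $e$, and its last arc lies in a strand that starts within distance $R$ of $e$.}

We prove the first statement, as the second is symmetric. Let $e_{R-1},\dots,e_0$ be the arcs preceding $\bar e$, in order, and put $d_i=\nabla\chi_e(e_i)$. The bounds on $t$ give $d_{i+1}\ge\kappa^2d_i>0$ and $d_{R-1}\le p\omega^R\le\frac c2$. By Claim 2, all surpluses are less than $\frac c2$, so $e_{R-1}$ is tight. The arc $e_0$ has the same head as $e$, so it is not tight.

Let $i$ be the largest index for which $e_i$ is not tight. Then $d_{i+1}\le\ell(e_{i+1})+\xi\le2c$, and hence
$$\ell(e_i)\le d_i+\frac c2\le\frac{2c}{\kappa^2}+\frac c2\le\kappa^7 .$$
By Lemma~\ref{lem:pair}(ii), no tight arc leaves the tail of $e_i$. The strand containing $e_{R-1},\dots,e_{i+1}$ ends there, which proves the claim.

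\medskip
Now take two consecutive windows and the gap between them. If none of the three is rich, then Claims 1 and 3 show that one strand contains the last arc of the first window, the gap, and the first arc of the second window. By Claim 3, the two corresponding members of $F$ conflict. So one of the three is rich.

Let $W$ have $k$ windows, and hence at most $k+1$ gaps. Grouping the windows into disjoint consecutive pairs, we find $\lfloor k/2\rfloor$ rich pieces. Therefore
$$\ell'(W)\ge\Big\lfloor\frac k2\Big\rfloor\frac c2-(2k+1)\beta\ge-3\beta\ge-c ,$$
as required.
\end{proof}

For a cycle $W$ of $H$, the number $\ell'(W)=m|W|-z'(W)$ is an integer. By Lemma~\ref{lem:walk} it is nonnegative. Also $\ell'(e)+\ell'(\bar e)=2m>0$ for every arc $e$. Add a new vertex $o$, joined to each vertex of $U$ by arcs of length $c$ in both directions. By Lemma~\ref{lem:walk}, there is still no directed cycle of negative length. Lemma~\ref{lem:paths} gives a function $\phi$ with $\phi(o)=0$, such that $\nabla\phi\le\ell'$ on $H$ and $|\phi|\le c$ on $U$.

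Put $f'=f+\phi$, so that $|\nabla f'+z'|\le m$ on $H$. For $v\in B$ define
$$\varphi(v)=\Big\lfloor f'(v)+\frac12\Big\rfloor .$$
Rounding is monotone and commutes with integer translations. Thus $|\nabla\varphi+z'|\le m$ on every inner edge.

Let $e$ be an outer edge with upper end $u$ and lower end $v$. As $c<\frac\lambda{16}<\frac16$, Lemma~\ref{lem:outer} gives $|\varphi(v)-j_e|\le m$, and it gives $\varphi(u)=i_e$ if $u\in B$. Whether or not $u\in B$, we have $j_e\equiv\varphi(u)+z_0(e)\equiv\varphi(u)-z_0(e)\pmod p$. So $e$ is properly colored.

Reduced modulo $p$, the map $\varphi$ is a circular $\frac pq$-coloring of $\hat G$. This contradiction proves Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}. \hfill$\Box$

\section{Tightness and discussion}\label{sec:tight}

The rings of triangles in~\cite{BHNSW} show that Theorem~\ref{thm:main} needs a term accounting for short cycles. We next bound its coefficient from above.

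\begin{theorem}\label{thm:upper}
For every $g\ge3$ there is a $3$-critical signed graph $\hat G$ of girth at least $g$ with $e(G)\le\frac53v(G)$.
\end{theorem}

We adapt the augmented-tree method of Alon, Kostochka, Reiniger, West and Zhu~\cite{AKRWZ}. They proved that, for all $d$, $k$ and $g$, there is a complete $d$-ary tree in which every leaf can be joined to $k$ of its ancestors so that the resulting graph has girth at least $g$.

\begin{proof}
In a rooted ternary tree, label the three edges from each internal vertex to its children by $0,1,2$. A \emph{back edge} of a vertex $x$ is an extra edge from $x$ to an ancestor $y$. It is \emph{good} if the first and last edges of the tree path from $y$ to $x$ have the same label.

For $j=0,1,2,3$ we build a ternary tree with back edges, $T_j$, of girth at least $g$. We require that every root-to-leaf path using at most $j$ labels contains a vertex with a good back edge. For $T_0$ take a root with three children.

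Given $T_j$ with $N$ vertices, take the graph from~\cite{AKRWZ} with $d=3$ and $k=3N$. For each leaf $w$, there are a label $a$ and $N$ back edges of $w$ whose tree paths all begin, at the ancestor, with label $a$. Delete the other back edges of $w$. Identify $w$ with the root of a copy of $T_j$, and reattach the $N$ chosen edges so that each vertex of the copy receives one. Call the result $T_{j+1}$.

A cycle of $T_{j+1}$ either lies in one copy or becomes a nonempty closed trail when the copies are contracted. So the girth is at least $g$. Consider a root-to-leaf path through $w$ with at most $j+1$ labels. If it uses $a$ inside the copy, then the vertex just below that edge has a good back edge. Otherwise it uses at most $j$ labels inside the copy, and the property of $T_j$ applies.

In $T_3$, cut every root-to-leaf path at its first vertex with a good back edge. Keep one good back edge at each new leaf, and delete all other back edges. Make the tree edges negative. For a leaf $x$ with back edge $xv_0$, let $v_0v_1\cdots v_kx$ be the tree path, with labels $a_0,\dots,a_k$. Choose $b_i\in\{-1,0,1\}$ with $b_i\equiv a_i-a_{i-1}\pmod3$. Then $b=b_1+\dots+b_k$ is divisible by $3$. Make $xv_0$ positive if $6$ divides $b$, and negative otherwise.

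Suppose that $\varphi$ is a circular $3$-coloring. Descend from the root, leaving each vertex $v$ by the edge labeled $\varphi(v)\bmod3$. At the leaf $x$ that we reach, we have $\varphi(v_k)-\varphi(v_0)\equiv b\pmod6$, and no color is available for $x$. So the signed graph has a $3$-critical subgraph.

Finally, let each tree edge give $\frac23$ to the child and $\frac13$ to the parent, and let each back edge give $1$ to its leaf. No vertex receives more than $\frac53$. Hence every subgraph $G$ has $e(G)\le\frac53v(G)$.
\end{proof}

Theorem~\ref{thm:degree} is tight when $I$ is a single vertex of maximum degree $\Delta$, for every even $\Delta=2k+2\ge4$. To see this, form a chain of $k$ copies of $K_4$, in which consecutive copies share one vertex and other pairs are disjoint. Replace each edge by a path with one positive and one negative edge. Such a path can be colored exactly when its ends have different colors. Join a new vertex $w$ to the unshared vertices of the $i$th original copy, by negative edges for odd $i$ and by positive edges for even $i$. The result has $9k+2$ vertices and $14k+2$ edges, so equality holds for $I=\{w\}$.

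If $w$ has color $0$, then its neighbors in successive copies must use $\{5,0,1\}$ and $\{2,3,4\}$ alternately. By induction, the first three vertices of each copy exhaust its set, which forces the fourth into the other set. This is impossible in the last copy. Moreover, in this list-coloring problem on the chain, each vertex has as many colors as neighbors. After any edge of the signed graph is deleted, every component of the chain has a vertex with a spare color, and greedy coloring toward that vertex succeeds. So the signed graph is $3$-critical.

\medskip
Let $\alpha_g$ be the infimum of $e(G)/v(G)$ over the $3$-critical signed graphs of girth at least $g$. Theorems~\ref{thm:main} and~\ref{thm:upper} give
$$\frac32<\lim_{g\to\infty}\alpha_g\le\frac53 .$$
We have not been able to close this gap, nor to reduce the short cycles in Theorem~\ref{thm:main} to triangles.

\begin{problem}
Is $\lim_{g\to\infty}\alpha_g=\frac53$?
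\end{problem}

\begin{problem}
Are there constants $\varepsilon>0$ and $C$ such that every triangle-free $3$-critical signed graph satisfies $e(G)\ge(\frac32+\varepsilon)v(G)-C$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKRWZ} N. Alon, A. Kostochka, B. Reiniger, D. B. West and X. Zhu. Coloring, sparseness and girth. \emph{Israel J. Math.} 214 (2016), 315--331.

\bibitem{AGMOS} A. Asadpour, M. X. Goemans, A. Madry, S. Oveis Gharan and A. Saberi. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. \emph{Oper. Res.} 65 (2017), 1043--1061.

\bibitem{BHNSW} L. Beaudou, P. Haxell, K. Nurse, S. Sen and Z. Wang. Density of $3$-critical signed graphs. arXiv:2309.04450.

\bibitem{DP} Z. Dvo\v r\'ak and L. Postle. Density of $5/2$-critical graphs. \emph{Combinatorica} 37 (2017), 863--886.

\bibitem{E} J. Edmonds. Matroids and the greedy algorithm. \emph{Math. Programming} 1 (1971), 127--136.

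\bibitem{H} P. E. Haxell. A note on vertex list colouring. \emph{Combin. Probab. Comput.} 10 (2001), 345--347.

\bibitem{J} A. Jafari. The modular Nash--Williams theorem. arXiv:2610.07034.

\bibitem{KY} A. Kostochka and M. Yancey. Ore's conjecture on color-critical graphs is almost true. \emph{J. Combin. Theory Ser. B} 109 (2014), 73--101.

\bibitem{LW} C. Li and Z. Wang. Brooks' theorem for signed subcubic graphs. arXiv:2612.39530.

\bibitem{N} R. Naserasr. Jaeger conjecture and Jaeger--Zhang conjecture. arXiv:2611.08862.

\bibitem{NWZ} R. Naserasr, Z. Wang and X. Zhu. Circular chromatic number of signed graphs. \emph{Electron. J. Combin.} 28 (2021), P2.44.

\bibitem{P} L. Postle. On the minimum number of edges in triangle-free $5$-critical graphs. \emph{European J. Combin.} 66 (2017), 264--280.

\bibitem{PS} L. Postle and E. Smith-Roberge. On the density of $C_7$-critical graphs. \emph{Combinatorica} 42 (2022), 253--300.

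\bibitem{Z} H. Zhou. Brooks' theorem for circular colorings of signed graphs. arXiv:2612.45320.

\end{thebibliography}

\end{document}
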